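\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maintechnical}{Main Technical Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}[lemma]
\newtheorem{corollary}{Corollary}[lemma]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Topological invariance of slow recurrence]{Topological invariance of slow recurrence without the Collet-Eckmann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that slow recurrence of the critical orbits of a multimodal map is topologically invariant if at most one critical value fails the Collet-Eckmann condition, and that this is false if two fail it. For unimodal maps slow recurrence is therefore an invariant by itself. We also prove that slow recurrence together with a positive Lyapunov exponent is an invariant of each individual orbit, with no assumption on the critical orbits. The critical points may be flat.
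\end{abstract}
\maketitle

\section{Statement of results}

The speed at which an orbit returns to the critical set of an interval map is a \emph{metric} quantity, and a \emph{topological} conjugacy can distort it a great deal. Luzzatto and Wang \cite{LW} discovered that slow recurrence is nevertheless preserved when derivatives grow exponentially along all the critical orbits. Our purpose is to find out how much of this expansion is needed. We work in a class $\cK$, defined in section \ref{defs}, of maps whose cycles are all repelling and whose precritical points are dense. It contains the $C^3$ maps of this kind which have either non-flat critical points or negative Schwarzian derivative. In the second case the critical points may be flat.

\subsection{Recurrence and expansion along an orbit}
Let $\cC$ be the critical set of $f:I\to I$. We write $x_n=f^n(x)$ and
\[
t(x)=\max\{0,-\log|Df(x)|\},\qquad \lambda_n(x)=\frac1n\log|Df^n(x)|.
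\]

\begin{definition}
A point $x$ whose orbit avoids $\cC$ satisfies the \emph{Collet-Eckmann} condition CE if $\liminf\lambda_n(x)>0$, the \emph{subexponential recurrence} condition SER if $t(x_n)/n\to0$, and the \emph{slow recurrence} condition SR if
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\sum_{\substack{0\le j<n\\ t(x_j)>M}}t(x_j)=0 .
\]
A map satisfies one of these conditions if all its critical values do.
\end{definition}

Clearly SR implies SER. Near a non-flat critical point, $t(x)$ is comparable to $-\log\dist(x,\cC)$, so for non-flat maps these are the conditions of \cite{LW,Li}.

\subsection{Topological invariance}
We write $f\sim g$ if there is a homeomorphism $h$ with $h\circ f=g\circ h$ which maps the critical set of $f$ onto that of $g$. The last requirement is automatic when all critical points are turning points.

Nowicki and Przytycki \cite{NP} proved that CE is invariant among S-unimodal maps. With several critical points it is not \cite{PRS}; see also \cite{Mih}. The Main Theorem of \cite{LW} says that the combination CE + SR is invariant for non-flat maps with negative Schwarzian derivative. Li \cite{Li} removed the Schwarzian assumption. For topologically exact maps he also replaced SR by SER or by certain stronger bounds on the recurrence. Analogues for rational maps are in \cite{Li,Byl}.

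All these invariance theorems assume CE at every critical value. In Li's proof this makes $h$ bi-H\"older, by results of Rivera-Letelier \cite{RL}, so that recurrence estimates pass directly from $f$ to $g$. The same is true whenever $h$ is known to be quasisymmetric, which is the subject of the rigidity theory for maps with equal critical orders \cite{CvS}. In general, however, $h$ is not bi-H\"older, and this leaves the following question.

\begin{quote}
\emph{Which maps satisfying SR, but not CE, pass SR on to all their conjugates?}
\end{quote}

\subsection{The Main Theorem}

\begin{maintheorem}
Let $f,g\in\cK$ and $f\sim g$. Suppose that $f$ satisfies SR and that at most one of its critical values fails CE. Then $g$ satisfies SR, and a critical value $v$ of $f$ satisfies CE if and only if $h(v)$ does. If $f$ and $g$ are non-flat, the same holds with SER in place of SR.
\end{maintheorem}

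For non-flat maps with no exceptional critical value we recover the theorems of \cite{LW,Li} on CE + SR and CE + SER. For unimodal maps no assumption of expansion is left.

\begin{corollary*}
SR is a topological invariant of unimodal maps in $\cK$, and SER is a topological invariant of non-flat unimodal maps in $\cK$.
\end{corollary*}

It is remarked in \cite{LW}, without proof, that SR alone is not invariant. By the Corollary this cannot be seen with one critical point. It can with two, so the number of exceptions allowed in the Main Theorem is optimal.

\begin{theorem}\label{sharp}
There are non-flat bimodal $C^3$ maps $f\sim g$ in $\cK$, with negative Schwarzian derivative, such that $f$ satisfies SR and $g$ does not even satisfy SER.
\end{theorem}

\subsection{Individual orbits}
Bruin and Luzzatto \cite{BL} showed, for non-flat unimodal maps, that conjugacies preserve the sign of the Lyapunov exponent of an invariant measure, but not that of the lower exponent of a point. A recurrence condition on the point alone restores the invariance.

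\begin{theorem}\label{orbit}
Let $f,g\in\cK$ and $f\sim g$. If a point $x$ satisfies CE and SR, then so does $h(x)$. If $f$ and $g$ are non-flat, the same holds with SER in place of SR. This last assertion is false if $g$ is allowed a flat critical point.
\end{theorem}

Nothing is assumed here about the critical orbits. The maps may, for instance, be infinitely renormalizable or have wild attractors.

\subsection{The obstruction to invariance}
Given $f\sim g$, call a point $x$ \emph{admissible} if it satisfies SR, or if $f$ and $g$ are non-flat and it satisfies SER.

\begin{maintechnical}
Let $f,g\in\cK$, $f\sim g$ and $y=h(x)$.
\begin{enumerate}
\item If $x$ satisfies SR and $y$ satisfies SER, then $y$ satisfies SR.
\item If $x$ is admissible and $y$ satisfies SER, then $\liminf\lambda_n(x)\ge0$ and $\liminf\lambda_n(y)\ge0$, and for every sequence $n_k\to\infty$
\[
\lambda_{n_k}(x)\to0\iff\lambda_{n_k}(y)\to0 .
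\]
In particular $x$ satisfies CE if and only if $y$ does.
\item Suppose that $x$ is admissible and that, for every critical point $c\in\omega(x)$, one of the following holds:
\begin{enumerate}
\item $x$ satisfies CE;
\item $x=f(c)$;
\item $f(c)$ is admissible and satisfies CE.
\end{enumerate}
Then $y$ satisfies SER.
\end{enumerate}
\end{maintechnical}

Here $\lambda_n(y)$ refers to $g$. The positive assertions of Theorem \ref{orbit} follow from (3)(a), (1) and (2). Under the hypotheses of the Main Theorem, a critical value $x$ either satisfies (a) or is the exceptional one, and in the latter case each critical point satisfies (b) or (c). So the Main Theorem follows in the same way. We also see that a conjugacy can destroy SR in only one manner: a critical value which fails CE must come exponentially close, under $g$, to a critical point whose value is different and also fails CE.

\subsection{Overview of the paper}
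In section \ref{estimates} we cut a slowly recurrent orbit at the times when a monotone branch reaches a fixed scale. These times are topological, and the long gaps between them carry no expansion for $f$. The limit measures of the gaps therefore have zero exponent for both maps. A close return to the critical set under $g$ has to be compensated by expansion within its own gap, and in section \ref{SR} we turn this observation into part (1). Section \ref{transfer} shows that exponential expansion of an interval under $g$ forces the corresponding interval for $f$ to be exponentially short. This gives part (2) and, in section \ref{SER}, part (3). The counterexamples are in section \ref{examples}.

\subsection{The class $\cK$}\label{defs}
A map $f:I\to I$ of a compact interval belongs to $\cK$ if it has the following properties.
\begin{itemize}
\item[(K1)] $Df$ is H\"older continuous, and $\cC=\{Df=0\}$ is a finite subset of the interior of $I$.
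\item[(K2)] All periodic points are hyperbolic repelling, and $\bigcup_n f^{-n}(\cC)$ is dense.
\item[(K3)] There are $r_0,\kappa\in(0,1)$ such that, whenever $f^n$ maps an open interval $W$ diffeomorphically onto $(z-\rho,z+\rho)$ with $\rho\le r_0$, the values of $|Df^n|$ on the preimage in $W$ of $(z-\kappa\rho,z+\kappa\rho)$ differ by a factor at most $2$.
\end{itemize}
We call $f$ \emph{non-flat} if near each $c\in\cC$ we have $|Df(x)|\asymp|x-c|^{\ell-1}$ for some $\ell=\ell(c)>1$.

Property (K3) is the Koebe principle. It holds for all maps with negative Schwarzian derivative \cite[Chapter IV]{MS}. It also holds for $C^3$ maps whose cycles are hyperbolic repelling and which have the form $\pm|x|^\ell$ in $C^3$ coordinates at each critical point; see \cite[Theorem C]{SV} and the formulation in \cite[\S2]{RL}. For the latter maps the density in (K2) follows from the absence of wandering intervals \cite{MS}. Non-repelling cycles are excluded in \cite[\S2]{LW} and in \cite{Li} as well.

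\section{Estimates along an orbit}\label{estimates}

We normalize $|I|=1$ and write $B(x,\rho)$ for the open ball in $I$. Let $q=\#\cC$, let $\Lambda>0$ be an upper bound for $\log|Df|$, and let $H\ge1$ and $\alpha\in(0,1]$ be H\"older constants of $Df$. When $f\sim g$ we choose all constants to serve for both maps, write $y_n=g^n(y)=h(x_n)$, and mark objects belonging to $g$ with a tilde.

\subsection{Elementary properties}
We shall use four facts repeatedly.
\begin{itemize}
\item[(P1)] For each $\delta>0$ there is $N(\delta)$ such that every interval whose interior contains no critical point of $f^{N(\delta)}$ is shorter than $\delta$.
\item[(P2)] For each $\eps>0$, an orbit segment of length $n$ visits a sufficiently small neighbourhood of $\cC$ at most $\eps n+q$ times.
\item[(P3)] In the situation of (K3), the preimage $x\in W$ of $z$ satisfies $|Df^n(x)|\ge\kappa\rho/|W|\ge\kappa\rho$.
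\item[(P4)] For $x$ near $c\in\cC$, the quantity $\Delta(x)=|f(x)-f(c)|$ satisfies
\[
\kappa\Delta(x)\le|Df(x)|\le C\Delta(x)^\beta,\qquad \beta=\alpha/(1+\alpha).
\]
\end{itemize}
The first follows from the density in (K2), the second holds because no critical point is periodic, and the third follows from the mean value theorem. The left inequality in (P4) is (P3) with $n=1$ and $\rho=\Delta(x)$. For the right inequality, note that
\begin{equation}\label{holder}
|Df|\ge\tfrac12|Df(x)|\quad\text{on }B\big(x,(|Df(x)|/2H)^{1/\alpha}\big).
\end{equation}
This ball does not contain $c$, so $\Delta(x)\ge C^{-1}|Df(x)|^{1+1/\alpha}$.

No iterate of $f$ is constant on an interval. Hence, for fixed $n$, the components of the preimage under $f^n$ of a short interval are uniformly short.

\subsection{Dynamical neighbourhoods}
Let $B_n(x,r)$ be the component containing $x$ of $\{z:|z_j-x_j|<r\text{ for }0\le j\le n\}$. The next estimate involves only the closest approach of the orbit to $\cC$. Its proof is a telescoping argument in the spirit of \cite{LPS}.

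\begin{lemma}\label{lower}
There is $K>0$ such that for all $\eps,r>0$ there is $C>0$ with
\[
|B_n(x,r)|\,|Df^n(x)|\ge C^{-1}\exp\Big(-\eps n-K\max_{0\le j<n}t(x_j)\Big)
\]
for all $x\in I$ and $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $Df^n(x)\ne0$. Take a small open neighbourhood $U=\bigcup_{c\in\cC}U_c$ of $\cC$ as in (P2) and (P4). Reduce $r<1$ so that $0<|Df|\le e^\eps|Df(z)|$ on $B(z,r)$ for every $z\notin U$. Fix $\rho_*>0$ such that $2\rho_*<|f^k(J)|$ whenever $J$ is an interval with $|J|\ge r$ and $0\le k\le N(r)$. Put $\rho_n=\rho_*$ and, going backwards,
\[
\rho_j=\frac{e^{-\eps}\rho_{j+1}}{|Df(x_j)|}\quad\text{if }x_j\notin U,\qquad
\rho_j=\frac{\min\{\rho_{j+1},\kappa\Delta_j\}}{2|Df(x_j)|}\quad\text{if }x_j\in U,
\]
where $\Delta_j=\Delta(x_j)$. Let $V_j=B(x_j,\rho_j)$.

For $j<n$, the interval $V_j\cap B(x_j,r)$ contains no critical point and is mapped into $V_{j+1}$. For $x_j\notin U$ this follows from the choice of $r$. For $x_j\in U$ it follows from (K3) applied to one iterate, which also gives $f(V_j)\subset B(x_{j+1},\Delta_j)$.

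All the $\rho_j$ are less than $r$. Otherwise let $j$ be the largest index with $\rho_j\ge r$. Then $f^{n-j}$ maps $B(x_j,r)$ into $V_n$ without critical points, so $n-j<N(r)$ by (P1). This contradicts the choice of $\rho_*$. It follows that $V_0\subset B_n(x,r)$, and so
\begin{equation}\label{product}
|B_n(x,r)|\,|Df^n(x)|\ge\rho_*e^{-\eps n}\prod_{j<n,\ x_j\in U}\frac12\min\Big\{1,\frac{\kappa\Delta_j}{\rho_{j+1}}\Big\}.
\end{equation}

If $i<j<n$ are two visits to the same $U_c$, then
\[
\rho_{i+1}\le\Delta_i+2\Delta_j.
\]
Indeed, otherwise $f(V_j)\subset B(x_{j+1},\Delta_j)\subset V_{i+1}$. The set $V_{i+1}\cup\dots\cup V_j$ would then be forward invariant and disjoint from $\cC$, contrary to (K2).

Let $i_1<\dots<i_m<n$ be the visits to $U_c$, and put $\delta_k=\min_{l\ge k}\Delta_{i_l}$ and $\delta_{m+1}=1$. We have shown that $\rho_{i_k+1}\le3\max\{\Delta_{i_k},\delta_{k+1}\}$. The factor in \eqref{product} with $j=i_k$ is therefore at least $(\kappa/6)\,\delta_k/\delta_{k+1}$, and these factors have product at least $(\kappa/6)^m\delta_1$. By (P4), $\delta_1\ge C^{-1}\exp(-\max_jt(x_j)/\beta)$. By (P2) there are at most $\eps n+q$ visits to $U$ in all. Since $\eps$ is arbitrary, the Lemma follows with $K=q/\beta$.
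\end{proof}

\subsection{Free times}
A time $n\ge0$ is \emph{$r$-free} for $x$ if $f^n$ maps an open interval containing $x$ diffeomorphically onto $(x_n-r,x_n+r)$. In that case $n-a$ is $r$-free for $x_a$ whenever $a\le n$. If $f\sim g$, then for each $r$ there is $\tilde r\in(0,r_0)$ such that every $r$-free time for $x$ is $\tilde r$-free for $h(x)$. Free times play the role of the hyperbolic times of \cite{ABV}.

\begin{lemma}\label{free}
Let $x$ satisfy SR and let $\eps>0$. There are $r>0$ and numbers $\eta_j\ge0$, with $\limsup\frac1n\sum_{j<n}\eta_j\le\eps$, such that:
\begin{itemize}
\item[(i)] $|f(J)|\ge e^{-\eta_j}|Df(x_j)|\,|J|$ for every interval $J$ with $x_j\in J\subset B(x_j,r)$;
\item[(ii)] if $x\notin\partial I$, then $0$ is $r$-free, and for every $r$-free time $a$ and every $b>a$,
\[
\log|Df^{b-a}(x_a)|\le\sum_{a\le j<b}\eta_j+\Lambda\cdot\#\{r\text{-free times in }(a,b]\}.
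\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta_j=\eps/2$ if $t(x_j)\le M$, and $\eta_j=2t(x_j)/\alpha$ otherwise. By SR the bound on the averages holds for some large $M\ge1$. If $r$ is small, then for all $j$
\[
|Df|\ge e^{-\eta_j/2}|Df(x_j)|\quad\text{on }B(x_j,re^{-\eta_j/2}).
\]
This follows from uniform continuity when $t(x_j)\le M$, and from \eqref{holder} otherwise. Contracting $J$ towards $x_j$ by the factor $e^{-\eta_j/2}$ gives (i).

For (ii), take also $r\le\dist(x,\partial I)$, and let $R_j$ be the largest $\rho\le r$ for which $j$ is $\rho$-free. Then $R_0=r$, and the same contraction gives
\[
R_{j+1}\ge\min\{r,\ e^{-\eta_j}|Df(x_j)|R_j\}.
\]
Thus $\log(R_{j+1}/R_j)\ge\log|Df(x_j)|-\eta_j$ if $j+1$ is not $r$-free. If it is $r$-free, then $\log(R_{j+1}/R_j)\ge0\ge\log|Df(x_j)|-\Lambda$. Now sum over $a\le j<b$ and use $R_b\le r=R_a$.
\end{proof}

\subsection{Invariant measures}
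For a finite invariant measure $\nu$ put $\chi_f(\nu)=\int\log|Df|\,d\nu$. Let $\phi_M=\max\{\log|Df|,-M\}$. These functions are continuous, they decrease to $\log|Df|$, and
\[
\phi_M-\log|Df|=(t-M)^+\qquad(M\ge0).
\]
The first assertion below is due to Przytycki \cite{Prz}, see also \cite[Appendix A]{RL}. The second is proved in \cite{BL} for non-flat unimodal maps. We give a proof valid in $\cK$.

\begin{lemma}\label{sign}
We have $\chi_f(\nu)\ge0$. If $f\sim g$, then $\chi_f(\nu)=0$ if and only if $\chi_g(h_*\nu)=0$.
\end{lemma}

\begin{proof}
By ergodic decomposition it is enough to treat ergodic probability measures. Suppose that $\chi_f(\nu)<0$. Then $\int\phi_M\,d\nu<0$ for some $M$. By Birkhoff's theorem and the uniform continuity of $\phi_M$, almost every $x$ is the centre of a closed ball $J$ on which $|Df^n|\to0$ uniformly. If $x$ is also recurrent, some iterate maps $J$ into itself as a contraction. This contradicts (K2).

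By symmetry it remains to show that $\chi_f(\nu)>0$ implies $\chi_g(h_*\nu)>0$. For periodic measures this is (K2). Otherwise, by Birkhoff's theorem, almost every $x$ is an interior point satisfying SR, with $\lambda_n(x)\to\chi_f(\nu)$ and $\lambda_n(y)\to\chi_g(h_*\nu)$. Apply Lemma \ref{free}(ii) with $a=0$ and $\eps<\chi_f(\nu)$. It shows that the $r$-free times $0=n_0<n_1<\cdots$ satisfy $n_k=O(k)$. They are $\tilde r$-free for $y$. With $N=N(\kappa\tilde r/2)$, properties (P1) and (P3) give $|Dg^{n_{k+N}-n_k}(y_{n_k})|\ge2$ for all $k$. Hence $\chi_g(h_*\nu)>0$.
\end{proof}

\begin{corollary}\label{neutral}
Let $f\sim g$ and let $x$ satisfy SR. Let $n_k\to\infty$, and let $E_k\subset[0,An_k)$ be a union of $o(n_k)$ intervals of integers, where $A$ is a constant. Suppose that
\[
\limsup_{k\to\infty}\frac1{n_k}\sum_{j\in E_k}\log|Df(x_j)|\le0 .
\]
Then, along a subsequence,
\[
\lim_{M\to\infty}\lim_{k\to\infty}\frac1{n_k}\sum_{j\in E_k}\tilde\phi_M(y_j)=0 .
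\]
\end{corollary}

\begin{proof}
Along a subsequence the measures $\nu_k=n_k^{-1}\sum_{j\in E_k}\delta_{x_j}$ converge to a finite measure $\nu$. It is invariant because $E_k$ consists of $o(n_k)$ intervals. By SR, $\limsup_k\int(t-M)^+d\nu_k\to0$ as $M\to\infty$. Hence $\chi_f(\nu)=\lim_M\lim_k\int\phi_M\,d\nu_k\le0$. The double limit in the statement equals $\chi_g(h_*\nu)$, which vanishes by Lemma \ref{sign}.
\end{proof}

\section{SR for $f$ and SER for $g$ imply SR for $g$}\label{SR}

We prove part (1) of the Main Technical Theorem. It is trivial if the orbit of $x$ stays in $\partial I$. Replacing $x$ by an iterate, we may therefore assume that $x\notin\partial I$. Suppose that $y$ fails SR. Since $\tilde t\le2(\tilde t-M)^+$ when $\tilde t>2M$, there is $\gamma>0$ such that
\begin{equation}\label{fail}
\limsup_{n\to\infty}\frac1n\sum_{j<n}(\tilde t(y_j)-M)^+>\gamma\qquad\text{for every }M.
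\end{equation}

\subsection*{Step 1: choice of constants}
Fix $k\ge1$. Let $r$ and $\eta_j$ be given by Lemma \ref{free} with $\eps=1/k$, and let $\tilde r$ be the corresponding radius for $g$. Put
\[
\Gamma=\max\{1,-\log(\kappa\tilde r)\},\qquad L=k\Gamma,\qquad M_k=\Gamma+L\Lambda .
\]
Since $y$ satisfies SER, Lemma \ref{lower} applied to $g$ shows that for all large $n$
\begin{equation}\label{last}
\log|Dg^{n-a}(y_a)|\ge-n/k\qquad\text{for all }0\le a<n.
\end{equation}
By \eqref{fail} we can choose $n=n_k\ge k$ for which \eqref{last} holds and
\begin{equation}\label{choice}
\sum_{j<n}\eta_j\le\frac{2n}k,\qquad\sum_{j<n}(\tilde t(y_j)-M_k)^+>\gamma n .
\end{equation}

\subsection*{Step 2: blocks}
Cut $[0,n)$ into blocks $[a,b)$ at the $r$-free times of $x$. Let $E_k$ be the union of the last block and of all blocks longer than $L$. It consists of at most $n/L+1$ blocks. Lemma \ref{free}(ii), applied to each of them, gives
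\begin{equation}\label{fside}
\sum_{j\in E_k}\log|Df(x_j)|\le\frac{2n}k+\Lambda\Big(\frac nk+1\Big).
\end{equation}

Every block $[a,b)$ other than the last ends at an $\tilde r$-free time for $y$. By (P3),
\begin{equation}\label{block}
\log|Dg^{b-a}(y_a)|\ge-\Gamma .
\end{equation}
If $b-a\le L$, this forces $\tilde t(y_j)\le M_k$ throughout the block. So only times in $E_k$ contribute to the second sum in \eqref{choice}. Also, by \eqref{last} and \eqref{block}, $\sum_{j\in E_k}\log|Dg(y_j)|\ge-2n/k$. Adding these two sums, we obtain
\begin{equation}\label{gside}
\frac1{n_k}\sum_{j\in E_k}\tilde\phi_{M_k}(y_j)\ge\gamma-\frac2k .
\end{equation}

\subsection*{Step 3: conclusion}
Let $k\to\infty$. By \eqref{fside}, the sets $E_k$ satisfy the hypotheses of Corollary \ref{neutral}. But $M_k\to\infty$, so for each fixed $M$ we have $\tilde\phi_M\ge\tilde\phi_{M_k}$ for large $k$. By \eqref{gside} the double limit in the Corollary is at least $\gamma$. This contradiction proves part (1). \qed

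\section{Expansion for $g$ implies short intervals for $f$}\label{transfer}

\begin{lemma}\label{key}
Let $f\sim g$ and let $x$ be admissible. Let $m_k\to\infty$ and $0\le a_k=O(m_k)$, and let $J_k\ni x_{a_k}$ be intervals such that
\[
|J_k|=e^{-o(m_k)}\qquad\text{and}\qquad\max_{0\le j<m_k}|f^j(J_k)|\to0 .
\]
Then
\[
\limsup_{k\to\infty}\frac1{m_k}\log\sup_{h(J_k)}|Dg^{m_k}|\le0 .
\]
\end{lemma}

We first deduce the invariance of the sign of the exponents.

\begin{proof}[Proof of part \textup{(2)} of the Main Technical Theorem]
Both points satisfy SER, so both lower exponents are non-negative by Lemma \ref{lower}. Suppose that $\lambda_{n_k}(x)\to0$. By Lemma \ref{lower}, $|B_{n_k}(x,r)|=e^{-o(n_k)}$ for every fixed $r$. The same then holds for $J_k=B_{n_k}(x,r_k)$ if $r_k\to0$ slowly enough. Lemma \ref{key}, with $a_k=0$ and $m_k=n_k$, gives $\lambda_{n_k}(y)\to0$. By part (1) the point $y$ is admissible too, so the converse follows by symmetry.
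\end{proof}

For non-flat maps the proof of Lemma \ref{key} uses two sublemmas. They are finite-time versions, for a single orbit, of arguments in \cite{PR,NP}. For $i\le j$, let $W_{i,j}(\rho)$ be the component of $f^{-(j-i)}(B(x_j,\rho))$ containing $x_i$. Call $j$ a \emph{$(\rho,Q)$-time} for $x$ if $W_{i,j}(\rho)$ meets $\cC$ for at most $Q$ indices $0\le i<j$. This property persists when $\rho$ is reduced. It is preserved by conjugacy after a uniform reduction of $\rho$.

If $c$ is non-flat of order $\ell$, $x$ is near $c$ and $J\ni x$ is a short interval, then
\begin{equation}\label{nonflat}
|f(J)|\ge C_0^{-1}|J|\max\{|x-c|,|J|\}^{\ell-1}\ge C_1^{-1}|Df(x)|\,|J|.
\end{equation}
Indeed, $J$ contains an interval of length $|J|/4$ whose distance from $c$ is at least $\frac12\sup_{z\in J}|z-c|$. We take $C_1>1$.

\begin{sublemma}\label{many}
Let $f\in\cK$ be non-flat and $\lambda>0$. There are $\rho,\theta,Q>0$ such that, if $|Df^n(x)|\ge e^{\lambda n}$, then $x$ has at least $\theta n$ distinct $(\rho,Q)$-times in $[1,n]$.
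\end{sublemma}

\begin{proof}
Put $\theta=\lambda/(4\Lambda)$. By Pliss' lemma \cite[Lemma 3.1]{ABV}, at least $2\theta n$ times $j\in[1,n]$ satisfy
\[
|Df^{j-i}(x_i)|\ge e^{\lambda(j-i)/2}\qquad\text{for all }0\le i<j.
\]
Fix such a time $j$. Take $U$ as in (P2), with $\eps\log C_1\le\lambda/8$. There is $\delta>0$ such that every interval $J\ni z$ shorter than $\delta$ satisfies $|f(J)|\ge C_1^{-1}|Df(z)||J|$ if $z\in U$, and $|f(J)|\ge e^{-\lambda/8}|Df(z)||J|$ if $z\notin U$. As long as the pull-backs remain shorter than $\delta$, we therefore have
\[
|W_{i,j}(\rho)|\le2\rho\,C_1^q\,e^{-\lambda(j-i)/4}.
\]
If $\rho$ is small, this bound implies that the next pull-back is again shorter than $\delta$. By induction it holds for all $i$.

Take $\rho$ so small that also $H(2\rho C_1^q)^\alpha\le1$. If $W_{i,j}(\rho)$ meets $\cC$, then $|Df(x_i)|\le e^{-\alpha\lambda(j-i)/4}$, that is, $j-i\le4t(x_i)/(\alpha\lambda)$. Since $|Df^n(x)|\ge1$, we have $\sum_{i<n}t(x_i)\le\Lambda n$. So there are at most $4\Lambda n/(\alpha\lambda)$ such pairs $(i,j)$. With $Q=4\Lambda/(\alpha\lambda\theta)$, at most $\theta n$ of our times $j$ fail to be $(\rho,Q)$-times.
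\end{proof}

\begin{sublemma}\label{halve}
Let $f\in\cK$ be non-flat and $Q>0$. For every sufficiently small $\rho$ there is $N$ with the following property. If $j$ and $j'\ge j+N$ are $(\rho,Q)$-times for a point $x$, then $|W_{0,j'}(\rho)|\le\frac12|W_{0,j}(\rho)|$.
\end{sublemma}

\begin{proof}
If $j$ is a $(\rho,Q)$-time, the critical points of $f^{j-i}$ cut $W_{i,j}(\rho)$ into at most $(q+1)^Q$ pieces. By (P1),
\begin{equation}\label{short}
|W_{i,j}(\rho)|<(q+1)^Q\delta\qquad\text{if }j-i\ge N(\delta).
\end{equation}
Hence all the intervals $W_i=W_{i,j}(\rho)$ are as short as we please when $\rho$ is small. For $\tau\in(0,1)$ put
\[
W_i'=W_{i,j}(\tau\rho),\qquad u_i=\dist(x_i,I\setminus W_i),\qquad s_i=u_i/|W_i'| .
\]
Then $s_j\ge1/(2\tau)$. We claim that $s_0\ge2$ if $\tau$ is small enough, independently of $x$ and $j$. Note that an endpoint of $W_i$ not belonging to $W_i$ is mapped to such an endpoint of $W_{i+1}$.

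If $W_i$ meets neither $\cC$ nor $\partial I$, then $f$ maps it diffeomorphically onto $W_{i+1}$, and $W_{i+1}$ does not meet $\partial I$. Consequently $[0,j)$ splits into at most $3Q+2$ segments $[a,b)$ of the following three kinds.

\emph{No $W_i$, $a\le i<b$, meets $\cC\cup\partial I$.} By (K3), $s_a\ge\kappa s_b/2$ provided that $s_b>1/\kappa$.

\emph{Each $W_i$, $a\le i<b$, meets $\partial I$ but not $\cC$.} As the intervals are short, the boundary points in them form an orbit segment. If $b-a\ge3$, all but possibly the first of these points lie on a cycle in $\partial I$. This cycle is repelling, so the lengths $|W_i|$ decrease geometrically as $i$ decreases. By (K1), $f^{b-a}$ has uniformly bounded distortion on $W_a$, and this is also clear if $b-a\le2$. Hence $s_a\ge s_b/C$.

\emph{$b=a+1$ and $W_a$ contains a critical point $c$.} We have $u_b\le Cu_a(|x_a-c|+u_a)^{\ell-1}$. Combining this with \eqref{nonflat} for $J=W_a'$ gives $s_b\le Cs_a(1+s_a)^{\ell-1}$.

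In each case $s_a\to\infty$ as $s_b\to\infty$, uniformly. This proves the claim, and so $|W_{0,j}(\tau\rho)|\le\frac12|W_{0,j}(\rho)|$. Finally, by \eqref{short} there is $N$ such that $W_{j,j'}(\rho)\subset B(x_j,\tau\rho)$ when $j'\ge j+N$. Then $W_{0,j'}(\rho)\subset W_{0,j}(\tau\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that the conclusion fails. Passing to a subsequence, we find $\lambda>0$ and points $z^{(k)}\in h(J_k)$ with
\begin{equation}\label{growth}
|Dg^{m_k}(z^{(k)})|\ge e^{\lambda m_k}.
\end{equation}

Assume first that $x$ satisfies SR. For any $\eps>0$ and all large $k$, Lemma \ref{free}(i) gives
\[
1\ge|f^{m_k}(J_k)|\ge|J_k|\,|Df^{m_k}(x_{a_k})|\exp\Big(-\sum_{j<a_k+m_k}\eta_j\Big).
\]
Since $\eps$ is arbitrary, Corollary \ref{neutral} applies with $E_k=[a_k,a_k+m_k)$ and $n_k=m_k$. On the other hand, $\max_{j<m_k}|g^j(h(J_k))|\to0$, and each $\tilde\phi_M$ is uniformly continuous and at least $\log|Dg|$. So \eqref{growth} gives $\sum_{j\in E_k}\tilde\phi_M(y_j)\ge\lambda m_k-o(m_k)$ for every $M$. This contradicts the Corollary.

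Assume now that $f$ and $g$ are non-flat. Apply Sublemma \ref{many} to $g$ and transfer the result by $h^{-1}$. We obtain $\theta,Q$ and a small $\rho$, all independent of $k$, such that the point $h^{-1}(z^{(k)})\in J_k$ has at least $\theta m_k$ distinct $(\rho,Q)$-times in $[1,m_k]$. Let $j$ be the last of them. By Sublemma \ref{halve}, the corresponding interval $W_{0,j}(\rho)$ has length at most $2^{1-\theta m_k/N}$. For large $k$ it contains $J_k$, because $|f^j(J_k)|<\rho$. This contradicts $|J_k|=e^{-o(m_k)}$.
\end{proof}

\section{Invariance of SER}\label{SER}

We prove part (3) of the Main Technical Theorem. Suppose that $y$ fails SER. By (P4) there are $\gamma>0$, a critical point $c\in\omega(x)$ and times $i_k\to\infty$ such that $x_{i_k}\to c$ and
\[
\Delta_k:=|y_{i_k+1}-\tilde v|\le e^{-\gamma i_k},\qquad\text{where }\tilde v=h(f(c)).
\]
Let $\tilde J_k$ be the closed ball of radius $2\Delta_k$ about $\tilde v$, and let $J_k=h^{-1}(\tilde J_k)$. The interval $J_k$ contains both $x_{i_k+1}$ and $f(c)$. Since $x$ satisfies SER, (P4) gives
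\begin{equation}\label{long}
|J_k|=e^{-o(i_k)}.
\end{equation}
We shall apply Lemma \ref{key} to these intervals. In case (a) we use the admissible point $x$, with $a_k=i_k+1$. In cases (b) and (c) we use the admissible point $f(c)$, with $a_k=0$.

Let $T_k\le\infty$ be the first time $m$ at which $|g^m(\tilde J_k)|\ge1/i_k$. If $T_k$ is finite, then
\begin{equation}\label{escape}
\sup_{\tilde J_k}|Dg^{T_k}|\ge e^{\gamma i_k}/(4i_k).
\end{equation}
We claim that there are constants $A,\gamma'>0$ and times $m_k$ such that, for large $k$,
\begin{equation}\label{claim}
m_k\le\min\{T_k,Ai_k\}\qquad\text{and}\qquad\sup_{\tilde J_k}|Dg^{m_k}|\ge e^{\gamma'i_k}.
\end{equation}
This will finish the proof. Indeed, \eqref{claim} gives $\gamma'i_k/\Lambda\le m_k\le Ai_k$, and $m_k\le T_k$ gives $\max_{j<m_k}|f^j(J_k)|\to0$. Together with \eqref{long}, this contradicts Lemma \ref{key}.

\subsection*{Cases (a) and (c)}
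There is an integer $A$ such that $\sup_{J_k}|Df^{Ai_k}|$ grows exponentially in $i_k$. In case (c) this is clear. In case (a) it follows, for large $A$, from CE and the inequality
\[
|Df^{Ai_k}(x_{i_k+1})|\ge e^{-\Lambda(i_k+1)}|Df^{(A+1)i_k+1}(x)| .
\]
If $T_k>Ai_k$ for infinitely many $k$, then $\max_{j\le Ai_k}|f^j(J_k)|\to0$ along these $k$. This contradicts Lemma \ref{key} applied to the identity conjugacy $f\sim f$. So $T_k\le Ai_k$ for large $k$, and by \eqref{escape} we can take $m_k=T_k$.

\subsection*{Case (b)}
Here $y=\tilde v$ is the centre of $\tilde J_k$. Put $Z_k=\sup_{\tilde J_k}|Dg^{i_k}|$, and suppose that $Z_k\le\Delta_k^{-\beta/2}$ for some large $k$. All points of $g^{i_k}(\tilde J_k)$ are within $2Z_k\Delta_k$ of $y_{i_k}$. By (P4) and the H\"older continuity of $Dg$,
\[
\sup_{\tilde J_k}|Dg^{i_k+1}|\le Z_k\big(C\Delta_k^\beta+H(2Z_k\Delta_k)^\alpha\big)\le C\Delta_k^{\beta/2}+2H\Delta_k^{\alpha/2}\le\tfrac12 .
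\]
Since $g^{i_k+1}$ moves the centre of $\tilde J_k$ by $\Delta_k$, it maps $\tilde J_k$ into itself as a contraction. This contradicts (K2). Hence $Z_k\ge e^{\beta\gamma i_k/2}$ for large $k$. In view of \eqref{escape}, the claim holds with $m_k=\min\{T_k,i_k\}$. \qed

\section{Counterexamples}\label{examples}

We first prove Theorem \ref{sharp}. As in \cite{PRS,Mih}, one critical orbit is made to pass very close to another critical point. Here that point has Fibonacci combinatorics, and its order is different for the two maps.

\subsection{Fibonacci maps}
Let $F(x)=1-ax^\ell$, with $\ell$ a large even integer, and $G(x)=1-\tilde ax^2$ be Fibonacci maps. We consider them on their cores $[b,1]$ and $[\tilde b,1]$, where $b=1-a$ and $\tilde b=1-\tilde a$. They have negative Schwarzian derivative, have only repelling cycles, and are not renormalizable. On the cores they are topologically exact and conjugate by an increasing homeomorphism $h$.

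Let $S_0=1$, $S_1=2$, $S_{k+1}=S_k+S_{k-1}$. Put $c_n=F^n(0)$ and $d_k=|c_{S_k}|$, and define $\tilde d_k$ likewise for $G$. Let $s(w)$ be the least $j\ge1$ for which $F^j(w)c_j\le0$. This is a non-increasing function of $|w|$. We use the following known facts.
\begin{itemize}
\item[(F1)] The sequence $d_k$ decreases strictly to $0$. For large $k$, we have $|c_n|\ge d_k$ when $0<n<S_{k+1}$, and $s(c_{S_k})=S_{k-1}$. See \cite[\S2]{LM} and \cite{BKNS}.
\item[(F2)] For large $\ell$ the ratios $d_k/d_{k+1}$ are bounded, by the real bounds of \cite{BKNS}. Thus $-\log d_k=O(k)$.
\item[(F3)] We have $\tilde d_k/\tilde d_{k-1}\asymp2^{-k/3}$, by \cite[Theorem 1.3]{LM}. Thus $-\log\tilde d_k\asymp k^2$.
\end{itemize}
The \emph{level} of a point $w\ne0$ is $k(w)=\max\{k:|w|\le d_k\}$. It is preserved by $h$.

\begin{lemma}\label{levels}
If the $F$-orbit of $w$ avoids $0$ and $k(w_n)=o(n)$, then $w$ satisfies SR.
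\end{lemma}

\begin{proof}
For large $k$, visits to $[-d_k,d_k]$ are more than $S_{k-3}$ iterates apart. Indeed, suppose that $|z|\le d_k$ and $|F^m(z)|\le d_k$, with $1\le m\le S_{k-3}$. Then $s(z)$ and $s(F^m(z))$ are both at least $S_{k-1}$. Comparing signs, we get $s(c_m)\ge S_{k-1}-m\ge S_{k-2}$. But $|c_m|\ge d_{k-3}$, so $s(c_m)\le S_{k-4}$, a contradiction.

Thus at most $1+n/S_{k-3}$ times $j<n$ have $k(w_j)\ge k$. For large $p$ it follows that
\[
\sum_{j<n,\ k(w_j)\ge p}k(w_j)\le p+\max_{j<n}k(w_j)+n\Big(\frac p{S_{p-3}}+\sum_{k>p}\frac1{S_{k-3}}\Big).
\]
By (F2), $t(w_j)\le C(k(w_j)+1)$. Divide by $n$, and let first $n$ and then $p$ tend to infinity.
\end{proof}

By (F1), $k(c_n)=O(\log n)$. So the critical value of $F$ satisfies SR.

\begin{lemma}\label{point}
There is $v\in(b,F(b))$ which satisfies SR for $F$, and such that $h(v)$ fails SER for $G$.
\end{lemma}

\begin{proof}
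Let $p$ be the positive fixed point of $F$. Let $U$ be a small closed neighbourhood of $p$, and $\varphi:U\to U$ the contracting inverse branch fixing $p$. By exactness, some iterate $F^M$ maps an interior point of $U$ to $0$. Since $0$ is not periodic, the corresponding inverse branch $\xi$ is defined on a neighbourhood $V$ of $0$. We take $V$ so small that $\xi(V)\subset U$ and the level is bounded on $F^j(\xi(V))$ for $0\le j<M$.

For large $k$, choose a preimage of $p$ of least order in $[-d_k,d_k]$. It is not $0$, and its orbit never returns to this interval. In this way we obtain points $z^{(i)}\to0$, of levels $k_i\to\infty$, with $F^{m_i}(z^{(i)})=p$ and with all further iterates of level less than $k_i$. Let $\zeta_i$ be the inverse branch of $F^{m_i}$ sending $p$ to $z^{(i)}$. Restrict it to a closed neighbourhood $U_i\subset U$ of $p$ so small that $\zeta_i(U_i)\subset V$, the level is at least $k_i-1$ on $\zeta_i(U_i)$, and it is at most $k_i$ on $F^j(\zeta_i(U_i))$ for $0\le j\le m_i$.

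Put $U_0=U$ and $k_0=m_0=0$. After passing to a subsequence, the integers $a_i=k_i^2-k_{i-1}^2-m_{i-1}-M$ are positive and so large that $\varphi^{a_i}(U)\subset U_{i-1}$. Then $\Phi_i=\varphi^{a_i}\circ\xi\circ\zeta_i$ maps $U_i$ into $U_{i-1}$, and there is a point
\[
w\in\bigcap_{i\ge1}\Phi_1\circ\dots\circ\Phi_i(U_i).
\]
Its orbit lies in $\zeta_i(U_i)$ at time $k_i^2$. Hence $k(w_n)\le\sqrt n+C$ for all $n$, and $k(w_n)\ge\sqrt n-1$ for $n=k_i^2$. By Lemma \ref{levels}, $w$ satisfies SR. By (F3), $h(w)$ fails SER.

By exactness, $w$ has an iterated preimage $v$ in $(b,F(b))$. The orbit of $v$ avoids $0$, because the levels along the orbit of $w$ grow too fast for $w$ to lie on the critical orbit. So $v$ has the same properties as $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We add a critical point with critical value $v$. Regarding $F$ as a polynomial on $\mathbb R$, write $v=F(b-\eps)$ with $\eps>0$. Define $\sigma>0$ by $\frac34(4\sigma)^{-1/3}=\eps$, and put
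\[
P(x)=x+\sigma\max\{b-x,0\}^4,\qquad f=F\circ P\quad\text{on }[b-\sigma^{-1/3},1].
\]
The map $P$ is $C^3$. It has a single critical point $c^*=b-(4\sigma)^{-1/3}$, which is non-degenerate, and $P(c^*)=b-\eps$. For $u=b-x>0$ its Schwarzian derivative $SP$ satisfies
\[
(DP)^2\,SP=-24\sigma u-120\sigma^2u^4<0 .
\]
So $f$ is a non-flat bimodal $C^3$ map with negative Schwarzian derivative. It equals $F$ on $[b,1]$, and it maps each of the intervals $[b-\sigma^{-1/3},c^*]$ and $[c^*,b]$ homeomorphically onto $[v,F(b)]\subset[b,1]$.

Construct $g$ from $G$ and $h(v)$ in the same way. Both maps belong to $\cK$. The conjugacy extends to each of the two new intervals as $g^{-1}\circ h\circ f$, using the corresponding branch of $g^{-1}$. The critical values $1$ and $v$ of $f$ satisfy SR, whereas the critical value $h(v)$ of $g$ fails SER.
\end{proof}

These maps are not transitive, and we do not address here whether the example can be made so. The point $v$ also shows that CE cannot be omitted from Theorem \ref{orbit}, even for unimodal maps.

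\subsection{A flat critical point}
It remains to prove the last assertion of Theorem \ref{orbit}. On $[-1,1]$ consider
\[
f(x)=1-2x^2,\qquad g(y)=1-2e^{1-1/|y|}.
\]
The Schwarzian derivative of $g$ is $-1/(2y^4)$. Its critical point and the boundary points land on the fixed point $-1$, which has multiplier $2$. By Singer's theorem, all cycles of $g$ are repelling.

An interval $J$ free of precritical points would therefore be wandering \cite[Lemma II.3.1]{MS}, so that $|g^n(J)|\to0$. Since $-1$ is repelling, infinitely many iterates of $J$ would lie in a fixed compact subset of $(-1,1)$. Every branch of $g^n$ maps onto $(-1,1)$, so the Koebe principle would give $|J|\le C|g^n(J)|$ for these $n$, which is absurd. Thus $g\in\cK$ and $f\sim g$.

Let $x$ and $y=h(x)$ be the points whose iterates have the signs
\[
(+-)(+--)(+---)\cdots .
\]
Let $n_k\asymp k^2$ be the time of the last sign of the $k$-th block. The orbits accumulate on $0$ only along these times. Linearize both maps at $-1$.

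For $f$ we find $|x_{n_k}|\asymp2^{-k}$ and $|Df^{n_{k+1}-n_k}(x_{n_k})|\asymp2^k$. Hence $x$ satisfies SER and $\lambda_n(x)\to\log2$.

For $g$ we find $\tilde\Delta(y_{n_k})\asymp2^{-k}$, so that $|y_{n_k}|\asymp1/k$. Since $|Dg(z)|=\tilde\Delta(z)/z^2$, we get $|Dg^{n_{k+1}-n_k}(y_{n_k})|\asymp k^2$. Hence $\log|Dg^{n_k}(y)|=O(k\log k)=o(n_k)$, and $y$ fails CE. \qed

\end{document}
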